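# Deciding Correspondences for Weak Consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly consistent databases are specified in two ways: by axioms on the visibility and arbitration relations of abstract executions, and by forbidding cycles in dependency graphs. Cerone, Gotsman and Yang asked for a systematic way to pass from the first kind of specification to an equivalent one of the second kind, and gave algebraic laws that achieve this for simple models. We study the question for any finite number of axioms, with the forbidden cycles described in Kleene algebra with tests. We show that it is decidable whether every history allowed by the cycle conditions is allowed by the axioms. For a broad class of axioms, which includes the standard causally consistent models, equivalence is also decidable. An equivalent specification by cycles can therefore be computed whenever one exists. In contrast, the inclusion that underlies robustness criteria is undecidable, already for parallel snapshot isolation. Hence no effective system of laws derives all the acyclicity properties of that model.

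## 1 Introduction

A database with a weak consistency model gains performance by allowing behaviours that no serial execution could produce. To verify such a database, or a program running on it, one needs a precise account of these behaviours. Two kinds of account are in common use.

The first is based on *abstract executions* [8] (§2). An *x-specification* $\Sigma$ allows a history if its transactions can be given a visibility relation $\mathsf{VIS}$ and a total arbitration order $\mathsf{AR}$ that satisfy certain axioms. The second is based on *dependency graphs* [1] (§3). A *g-specification* $\Delta$ forbids certain cycles of write-read ($\mathsf{WR}$), write-write ($\mathsf{WW}$) and anti-dependency ($\mathsf{RW}$) edges.

For example, suppose that $T_1$ writes $x$ and $T_2$ writes $y$, while $S_1$ observes only the first write and $S_2$ only the second. The dependency graph contains the cycle
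$$T_1\xrightarrow{\mathsf{WR}}S_1\xrightarrow{\mathsf{RW}}T_2\xrightarrow{\mathsf{WR}}S_2\xrightarrow{\mathsf{RW}}T_1 .$$
Snapshot isolation has the axiom $\mathsf{AR};\mathsf{VIS}\subseteq\mathsf{VIS}$, which makes the earlier of the two writers visible to both readers. The history is thus excluded under either arbitration. The purpose of a g-specification is to replace such reasoning about all arbitration orders by a search for a cycle.

Cerone, Gotsman and Yang [10] formulated two problems. The *weak correspondence problem* asks for a $\Delta$ that allows every history allowed by $\Sigma$. Its solutions give robustness criteria for client programs. The *strong correspondence problem* asks for a $\Delta$ that allows exactly the same histories. They proposed algebraic laws for the first problem. They solved the second for *simple* x-specifications, which have one axiom besides write conflict detection, and showed that their method can fail with two.

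In this paper we determine how far these problems can be automated when cycles are described in Kleene algebra with tests. We allow any finite number of axioms, which may refer to markers carried by transactions.

First, we show that it is decidable whether every history allowed by $\Delta$ is allowed by $\Sigma$ (§4). This is the direction in which an arbitration order has to be constructed. Using the Graham–Rothschild theorem, we prove that whenever such orders always exist, they can be read off a finite table.

Second, we show that equivalence of $\Sigma$ and $\Delta$ is decidable (§5). This yields an algorithm that solves the strong correspondence problem whenever it has a solution in Kleene algebra with tests. The result needs a mild condition on $\Sigma$, met by all the models of [10, §2]. Correspondence theorems such as those for serialisability [1] and snapshot isolation [9, 14] become instances of one decision procedure.

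Third, we show that weak correspondence is undecidable (§6). This holds for parallel snapshot isolation, when tests may ask whether a transaction writes a given object. It also holds within the class for which equivalence is decidable. Consequently, no effective extension of the laws of [10] can be complete for acyclicity properties.

We do not decide whether an equivalent g-specification exists. When there is none, our synthesis algorithm does not terminate.

## 2 Abstract Executions

We use the framework of [10].

**Histories.** A *history* is a finite set of transactions. Each transaction carries a set of operations: reads and writes on objects from an infinite set $\mathsf{Obj}$, and *markers* from a finite set. It reads at most one value and writes at most one value per object. The *type* $\mathrm{tp}(T)$ of a transaction $T$ is its set of markers, and $\Lambda$ is the set of types.

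An *execution* is a history with a strict total order $\mathsf{AR}$ and a transitive relation $\mathsf{VIS}\subseteq\mathsf{AR}$. Every read of $x$ must return the value of the $\mathsf{AR}$-last writer of $x$ visible to the reader, and such a writer must exist.

**Consistency Models.** A *guarantee* $(\rho,\pi)$ imposes the axiom
$$\rho(\mathsf{VIS})\,;\,\mathsf{AR}\,;\,\pi(\mathsf{VIS})\subseteq\mathsf{VIS}.$$
To serve as input to an algorithm, the functions $\rho$ and $\pi$ need finite descriptions. We call $\rho$ *typed* if it is given by sets $\rho^0\subseteq\Lambda$ and $\rho^1\subseteq\Lambda^2$ through
$$\rho(R)=\{(T,T)\mid \mathrm{tp}(T)\in\rho^0\}\ \cup\ \{(T,S)\in R\mid T\ne S,\ (\mathrm{tp}(T),\mathrm{tp}(S))\in\rho^1\}.$$
An object is *checked* if it is subject to write conflict detection, that is, any two of its writers must be related by $\mathsf{VIS}$.

**Definition 1.** A *finitary x-specification* $\Sigma$ consists of finitely many guarantees with typed components and a set of checked objects. The sets of checked and of unchecked objects are each empty or infinite. We write $\mathsf{modelOf}(\Sigma)$ for the set of histories of executions satisfying $\Sigma$.

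**Definition 2.** A type is *lazy* if it lies in $\pi^0$ for no guarantee $(\rho,\pi)$ of $\Sigma$. A finitary $\Sigma$ is *orderable* if one of the following holds:

- **(a)** some object is unchecked;
- **(b)** every guarantee $(\rho,\pi)$ has $\rho^1=\emptyset$, and for each $(\gamma,\delta)\in\pi^1$ there is a lazy type $\tau$ with $(\gamma,\tau)\in\pi^1$.

Either condition lets dependency edges fix the arbitration of two transactions without making one visible to the other.

**Examples of Consistency Model Specifications.** Write $[m]$ for the identity relation on the transactions with marker $m$. Causal consistency has no guarantees. Serialisability has the axiom $\mathsf{AR}\subseteq\mathsf{VIS}$. Red-blue consistency has the axiom $[m];\mathsf{AR};[m]\subseteq\mathsf{VIS}$, and *multi-colour red-blue consistency* has one such axiom for each of several markers. These models check no objects, so they satisfy (a).

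Parallel snapshot isolation (PSI) checks all objects and has no typed guarantees. Snapshot isolation (SI) adds $\mathsf{AR};\mathsf{VIS}\subseteq\mathsf{VIS}$, and SI+SER further adds the red-blue axiom. These models satisfy (b), because the type without markers is lazy.

## 3 Dependency Graphs

A *dependency graph* on a history has three relations for each object $x$. The relation $\mathsf{WR}(x)$ links to each reader of $x$ exactly one other transaction, which wrote the value read. The relation $\mathsf{WW}(x)$ is a strict total order on the writers of $x$. Finally, $S\xrightarrow{\mathsf{RW}(x)}T$ holds iff $S\neq T$ and some $T'$ has $T'\xrightarrow{\mathsf{WR}(x)}S$ and $T'\xrightarrow{\mathsf{WW}(x)}T$. An execution $X$ determines a graph $\mathsf{graph}(X)$, in which each reader is linked to its last visible writer and $\mathsf{WW}(x)$ follows $\mathsf{AR}$.

**Specification by Regular Sets of Cycles.** We use the edge *labels* $\mathsf{WR}$, $\mathsf{RW}$, $\mathsf{WW}^c$ and $\mathsf{WW}^u$. The first two denote unions over all objects. The last two denote the unions of $\mathsf{WW}(x)$ over checked and over unchecked objects. A label is omitted if there are no such objects, and $\mathsf{WW}$ abbreviates $\mathsf{WW}^c\cup\mathsf{WW}^u$.

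**Definition 3.** A *regular g-specification* $\Delta$ is a finite set of expressions built from labels and tests on types by union, composition and star, none of which matches a walk without edges. A graph is *good* if all these expressions denote irreflexive relations in it. We write $\mathsf{modelOf}(\Delta)$ for the set of histories that have a good dependency graph.

For instance, $((\mathsf{WR}\cup\mathsf{WW});\mathsf{RW}?)^+$ specifies SI, and $(\mathsf{WR}\cup\mathsf{WW})^+;\mathsf{RW}?$ specifies PSI [9].

The *word* of a walk $T_0\xrightarrow{\ell_1}\cdots\xrightarrow{\ell_n}T_n$ is $(\mathrm{tp}(T_0),\ell_1)\cdots(\mathrm{tp}(T_{n-1}),\ell_n)$. The words of closed walks forbidden by $\Delta$ form a computable regular language [19]. Closing this language under cyclic rotation preserves regularity and does not change the good graphs.

We can therefore compute a finite monoid $M$, a morphism $\eta$ from words to $M$, and a set $F\subseteq M$ such that $\eta^{-1}(F)$ is the rotation-closed language. By adjoining an identity, we arrange that only the empty word is mapped to $1$. Note that $1\notin F$. The *value* of a walk is the image of its word under $\eta$. A graph is good iff it has no closed walk with value in $F$.

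**Skeletons.** Neither kind of specification depends on the names of objects, so we can discard them.

**Definition 4.** A *skeleton* is a finite set of typed vertices with an irreflexive relation for each label. A *witness* for it is a strict total order $\mathsf{AR}$ and a transitive relation $\mathsf{VIS}\subseteq\mathsf{AR}$ that satisfy the typed guarantees of $\Sigma$ and
$$\mathsf{WR}\cup\mathsf{WW}^c\subseteq\mathsf{VIS},\qquad \mathsf{WW}^u\subseteq\mathsf{AR},\qquad \mathsf{RW}\cap\mathsf{VIS}^{-1}=\emptyset .$$
A skeleton is *feasible* if it has a witness.

Every dependency graph has an underlying skeleton. A witness restricts to a witness for any subgraph.

**Lemma 5.** *A dependency graph equals $\mathsf{graph}(X)$ for some execution $X$ satisfying $\Sigma$ iff it is feasible.*

**Proof.** The relations of such an $X$ form a witness. In particular, if $S\xrightarrow{\mathsf{RW}(x)}T$ and $T$ were visible to $S$, then $S$ would not read from its last visible writer.

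Conversely, take a witness. Since $\mathsf{WW}(x)$ is total and contained in $\mathsf{AR}$, it is the restriction of $\mathsf{AR}$ to the writers of $x$. Hence conflict detection holds on checked objects. If $T\xrightarrow{\mathsf{WR}(x)}S$, then $T$ is visible to $S$. Every later writer $T'\neq S$ of $x$ has $S\xrightarrow{\mathsf{RW}}T'$, and so is not visible to $S$. Thus $T$ is the last visible writer. ∎

**Lemma 6.** *For every skeleton $G$ there is a history $\mathcal H_G$ with a dependency graph $\mathcal G_G$ such that:*

1. *$\mathcal G_G$ is good iff $G$ is good, and feasible iff $G$ is feasible;*
2. *every other dependency graph on $\mathcal H_G$ has a cycle of the form $\mathsf{WR};\mathsf{RW}$, and so is infeasible.*

**Proof.** Add two transactions $T_0$ and $T_\infty$ without markers. Every transaction other than $T_\infty$ writes a fresh object, which $T_\infty$ reads. For each edge from $T$ to $S$, take a further fresh object $x$ and proceed according to the label.

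- For $\mathsf{WR}$: $T$ writes $1$ to $x$, and $S$ reads $1$.
- For $\mathsf{WW}^c$ or $\mathsf{WW}^u$: $x$ is checked or unchecked respectively, $T$ writes $0$, $S$ writes $1$, and $T_\infty$ reads $1$.
- For $\mathsf{RW}$: $T_0$ writes $0$, $T$ reads $0$, $S$ writes $1$, and $T_\infty$ reads $1$.

The values determine $\mathsf{WR}$. In $\mathcal G_G$, the writer of $0$ precedes the writer of $1$ on each object. Any other choice makes some writer $P$ of $0$ last, which gives $P\xrightarrow{\mathsf{WR}}T_\infty\xrightarrow{\mathsf{RW}}P$. This proves (2).

The skeleton of $\mathcal G_G$ is $G$ together with $\mathsf{WR}$ and $\mathsf{WW}$ edges leaving $T_0$ and $\mathsf{WR}$ edges entering $T_\infty$. It has the same closed walks as $G$. A witness for $G$ extends to it by placing $T_0$ first and visible to all, and $T_\infty$ last and seeing all. The guarantees still hold, since an instance whose two endpoints are in $G$ lies entirely in $G$. This proves (1). ∎

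We call $\Delta$ *complete* for $\Sigma$ if every good skeleton is feasible, and *exact* if the good and the feasible skeletons coincide.

**Proposition 7.** *We have $\mathsf{modelOf}(\Delta)\subseteq\mathsf{modelOf}(\Sigma)$ iff $\Delta$ is complete, and $\mathsf{modelOf}(\Delta)=\mathsf{modelOf}(\Sigma)$ iff $\Delta$ is exact.*

**Proof.** Both "if" directions follow from Lemma 5. Assume the inclusion, and let $G$ be good. Then $\mathcal H_G$ has a good graph, hence a feasible one. By Lemma 6 the latter is $\mathcal G_G$, so $G$ is feasible.

Now assume equality, and let $G$ be feasible. Then $\mathcal H_G$ has a feasible graph, hence a good one. By completeness the latter is also feasible, so it is $\mathcal G_G$. Thus $G$ is good. ∎

## 4 Deciding Completeness

**Theorem 8.** *Given a finitary $\Sigma$ and a regular $\Delta$, it is decidable whether $\mathsf{modelOf}(\Delta)\subseteq\mathsf{modelOf}(\Sigma)$.*

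**General Methodology.** We embed all good skeletons into one sequence of skeletons, whose vertices are vectors over a finite alphabet. If these all have witnesses, Ramsey theory provides witnesses that compare vectors by a finite rule. A rule can then be verified on a single member of the sequence.

**Universal Skeletons.** Let $D$ be the set of subsets of $M$. Call $P\in D$ an *anchor* if $1\in P$ and $P\cap F=\emptyset$. The vertices of the skeleton $U_n$ are the pairs $(t,p)\in\Lambda\times D^n$ such that some coordinate of $p$ is an anchor. The type of $(t,p)$ is $t$. Distinct vertices are joined by an edge $(t,p)\xrightarrow{\ell}(t',p')$ iff
$$p_i\cdot\eta(t,\ell)\subseteq p'_i\quad\text{for all } i .$$

**Proposition 9.** *$\Delta$ is complete iff every $U_n$ is feasible.*

**Proof.** A closed walk at $(t,p)$ with value $m$ gives $p_i\cdot m\subseteq p_i$ for all $i$. Taking an anchor $p_i$, we get $m\in p_i$ and hence $m\notin F$. So $U_n$ is good, and completeness implies that it is feasible.

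Conversely, let $G$ be good, with vertices $1,\dots,n$. Let $h_i(v)$ be the set of values of walks from $i$ to $v$, including the empty walk if $i=v$. Map $v$ to $(\mathrm{tp}(v),(h_1(v),\dots,h_n(v)))$. Since $G$ is good, $h_v(v)$ is an anchor. The map is injective, because $1\in h_i(v)$ iff $i=v$, and it preserves types and edges. So $G$ is isomorphic to a subgraph of $U_n$, and is feasible if $U_n$ is. ∎

**Tables.** Write a pair of vertices $(t,p),(t',q)$ of $U_n$ as a matrix with columns $(p_i,q_i)$. Its *pattern* consists of $t$, $t'$ and the list of distinct columns in order of first occurrence. The patterns of all the $U_n$ form a finite set. The pattern of a pair determines whether its vertices are equal and which edges join them.

A *table* is a pair of sets of patterns. It defines two relations $\mathsf{VIS}$ and $\mathsf{AR}$ on every $U_n$, according to which of the sets contain the pattern of a given pair.

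Let $[n]=\{1,\dots,n\}$. A surjection $r:[N]\to[n]$ is *rigid* if the first occurrences of $1,\dots,n$ in $r(1),\dots,r(N)$ come in increasing order. Rigid surjections are closed under composition.

**Theorem 10** (Graham and Rothschild [15]; see [21] for this formulation). *For all $1\le k\le n$ and $c\ge1$ there is an $N$ with the following property. For every colouring of the rigid surjections $[N]\to[k]$ with $c$ colours, there is a rigid surjection $r:[N]\to[n]$ such that all the maps $s\circ r$, for rigid surjections $s:[n]\to[k]$, have the same colour.*

By applying the theorem once for each $k\le n$ and composing the resulting maps, we obtain one $N$ and one $r$ that serve all $k\le n$ simultaneously.

**Proposition 11.** *Let $n_0=|D|^4$. The following are equivalent:*

1. *every $U_n$ is feasible;*
2. *some table defines a witness for $U_{n_0}$;*
3. *some table defines a witness for every $U_n$.*

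**Proof.** (1)⇒(2). A pattern with $k$ columns and a rigid surjection $s:[N]\to[k]$ determine a pair of vertices of $U_N$, whose $i$-th column is column $s(i)$ of the pattern. Every pair arises in exactly one such way.

Given a witness for $U_N$, colour $s$ by recording, for each pattern with $k$ columns, whether the resulting pair is in $\mathsf{VIS}$ and whether it is in $\mathsf{AR}$. The number of colours is bounded independently of $N$. So for large $N$ there is a rigid $r:[N]\to[n_0]$ as in Theorem 10, for all $k\le n_0$.

The map $(t,p)\mapsto(t,p\circ r)$ embeds $U_{n_0}$ in $U_N$. Pull the witness back along it. The pair given by a pattern and $s$ is mapped to the pair given by the same pattern and $s\circ r$. By the choice of $r$, the resulting witness for $U_{n_0}$ depends only on patterns.

(2)⇒(3). Every requirement on a witness is a universal statement about at most four vertices. Suppose that the table violates one of them in $U_n$, and write the four vectors as the rows of a matrix. Keep only the first occurrence of each column, which leaves at most $n_0$ columns. Then repeat the last column until there are exactly $n_0$. Every row still contains an anchor, and every pair of rows keeps its pattern. So the table violates the same requirement in $U_{n_0}$.

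(3)⇒(1) is immediate. ∎

**Proof of Theorem 8.** By Propositions 7, 9 and 11, it suffices to try each of the finitely many tables on the finite skeleton $U_{n_0}$. ∎

A successful table also constructs executions. Given a good dependency graph, compute the sets $h_i(v)$ by reachability and look up each pair of transactions in the table. For fixed $\Sigma$ and $\Delta$ this takes polynomial time.

## 5 Deciding Strong Correspondence

**Theorem 12.** *Given an orderable $\Sigma$ and a regular $\Delta$, it is decidable whether $\mathsf{modelOf}(\Sigma)=\mathsf{modelOf}(\Delta)$.*

Enumerating the regular g-specifications and testing each of them gives the following.

**Corollary 13.** *There is an algorithm that, given an orderable $\Sigma$, outputs an equivalent regular g-specification whenever one exists.*

The proviso is needed, as the next example shows.

**Example 14.** *SI+SER has no equivalent regular g-specification.* Consider the triangle $T\xrightarrow{\mathsf{RW}}U\xrightarrow{\mathsf{WR}}V\xrightarrow{\mathsf{RW}}T$, in which only $T$ is marked. It is feasible: arbitrate in the order $U,T,V$, and let $\mathsf{VIS}=\{(U,V)\}$. An exact $\Delta$ would make the triangle good. It would then also make good the hexagon $T_1U_1V_1T_2U_2V_2$ that winds around the triangle twice.

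But the hexagon is infeasible. By symmetry, assume that $T_1$ precedes $T_2$, so that $T_1$ is visible to $T_2$. Since $V_2$ sees $U_2$ but not $T_1$, the SI axiom forces $U_2$ to precede $T_1$. The same axiom then makes $U_2$ visible to $T_2$, contradicting $T_2\xrightarrow{\mathsf{RW}}U_2$.

Theorem 12 rests on a small-counterexample property. By §6, this property fails without the assumption of completeness.

**Proposition 15.** *Let $\Sigma$ be orderable and $\Delta$ complete. If some feasible skeleton is not good, then there is such a skeleton whose size is at most a bound computable from $\Sigma$ and $\Delta$.*

**Order Edges.** The proof uses *order edges*, which a witness is only required to include in $\mathsf{AR}$. In case (a) of Definition 2, these are the $\mathsf{WW}^u$ edges. If (a) fails, we are in case (b) and simulate them as follows.

For each lazy type $\tau$, introduce an order label $\mathsf O_\tau$. An edge $T\xrightarrow{\mathsf O_\tau}S$ is permitted if $T\neq S$ and some guarantee $(\rho,\pi)$ has $\mathrm{tp}(S)\in\rho^0$ and $(\mathrm{tp}(T),\tau)\in\pi^1$. Put $\eta(t,\mathsf O_\tau)=\eta(t,\mathsf{WR})\,\eta(\tau,\mathsf{RW})$. The *expansion* of a skeleton with such edges replaces each of them by $T\xrightarrow{\mathsf{WR}}Z\xrightarrow{\mathsf{RW}}S$, where $Z$ is a fresh vertex of type $\tau$.

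**Lemma 16.** *In case (b), expansion preserves and reflects both goodness and feasibility.*

**Proof.** Closed walks correspond up to rotation and have the same values, which settles goodness.

In a witness for the expansion, $Z$ sees $T$ but not $S$. If $S$ preceded $T$, the guarantee that permits the edge would make $S$ visible to $Z$. So $T$ precedes $S$, and the witness restricts to one for the original skeleton.

Conversely, take a witness for the original skeleton and append the fresh vertices in any order. Let the vertex $Z$ for an edge from $T$ to $S$ see exactly $T$ and the $\mathsf{AR}$-predecessors of $T$. Then $\mathsf{VIS}$ is transitive, and $Z$ does not see $S$. Since $\rho^1=\emptyset$, a new instance of a guarantee has the form $b\xrightarrow{\mathsf{AR}}c\xrightarrow{\pi(\mathsf{VIS})}Z$. As $\tau$ is lazy, $c\neq Z$, so $Z$ sees $c$. It therefore sees $b$. ∎

We may thus allow order edges in skeletons. Every good skeleton is still feasible.

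**Proof of Proposition 15.** Take a skeleton that is not good and has a witness $(\mathsf{VIS},\mathsf{AR})$. We remove one edge to make it good, shrink it, obtain a new witness from completeness, and show that the edge can be put back.

*Step 1: choosing the edge.* Number the vertices $1,2,\dots$ according to $\mathsf{AR}$. Add every permitted edge that the witness satisfies. In particular, there is now an edge $u\xrightarrow{\mathsf{RW}}v$ whenever $u\ne v$ and $v$ is not visible to $u$. The skeleton is still not good.

Define the *span* of an edge from $u$ to $v$ as $u-v$. The edges of negative span form an acyclic, hence good, skeleton. All other edges are $\mathsf{RW}$ edges. Add them in order of non-decreasing span, and let $e$ be the first whose addition destroys goodness. Write $e$ as $d\xrightarrow{\mathsf{RW}}a$, and let $G$ be the skeleton just before $e$ is added. Then:

- $a<d$ and $(a,d)\notin\mathsf{VIS}$;
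- $G$ is good and contains every edge of span less than $d-a$;
- $G+e$ has a closed walk at $a$ with value in $F$.

Call $a$ and $d$ *landmarks*. In case (a), also take as a landmark, for each typed guarantee $g=(\rho,\pi)$, the least vertex $m_g$ with $(a,m_g)\in\rho(\mathsf{VIS})$, if there is one.

*Step 2: shrinking.* For a vertex $v$, let $\mathrm{In}(v)$ be the set of pairs $(z,m)$ such that $z$ is a landmark and $G$ has a walk from $z$ to $v$ with value $m$. Put each landmark in a class of its own. Put two other vertices in the same class if they have the same type, the same set $\mathrm{In}$, and the same edges of $G$ to and from each landmark. With $k$ typed guarantees and $L$ labels, there are at most
$$K=(k+2)+|\Lambda|\cdot2^{(k+2)(2L+|M|)}$$
classes. Let $\bar G$ be the quotient graph, which may have loops.

If $\bar G$ has a walk of value $m$ from a landmark $z$ to the class of $v$, then $(z,m)\in\mathrm{In}(v)$. This follows by induction on the walk, because each edge of $\bar G$ comes from an edge of $G$, and the type and $\mathrm{In}$ are constant on classes. Since $G$ is good, no closed walk of $\bar G$ at a landmark has value in $F$.

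On the other hand, $\bar G+e$ has a closed walk at $a$ with value in $F$. Take a shortest one, $W$. No two of its positions have both the same class and the same prefix value, so its length is at most $K|M|$.

Define a skeleton $H$ as follows. Its vertices are the landmarks and one fresh vertex for each visit of $W$ to any other class. For $v$ in $H$, let $\hat v$ be a member of the corresponding class; $v$ has the type of $\hat v$. The edges of $H$ are:

- the edges of $W$ other than $e$, placed between the corresponding vertices;
- for each landmark $z$ and vertex $v$, the edges that $G$ has between $z$ and $\hat v$, in both directions.

Every closed walk of $H$ meets a landmark and projects to $\bar G$. By closure under rotation, $H$ is good. The skeleton $H+e$ contains a copy of $W$, so it is not good.

*Step 3: restoring the edge.* By completeness, $H$ has a witness $(\mathsf{VIS}',\mathsf{AR}')$. Write $<'$ for $\mathsf{AR}'$. Keeping $\mathsf{AR}'$ fixed, replace $\mathsf{VIS}'$ by the least transitive relation that contains the $\mathsf{WR}$ and $\mathsf{WW}^c$ edges of $H$ and satisfies the guarantees. This is still a witness. We show that $(a,d)\notin\mathsf{VIS}'$, so that it is a witness for $H+e$.

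For $v\notin\{a,d\}$ we have two facts.

- **(i)** If $(a,v)\in\mathsf{VIS}'$, then $a<\hat v$. If also $\hat v<d$, then $(a,\hat v)\in\mathsf{VIS}$.
- **(ii)** If $(v,d)\in\mathsf{VIS}'$, then $\hat v<d$. If also $a<\hat v$, then $(\hat v,d)\in\mathsf{VIS}$.

Indeed, if (i) failed, then $\hat v\xrightarrow{\mathsf{RW}}a$ would be an edge of span less than $d-a$. So $H$ would contain $v\xrightarrow{\mathsf{RW}}a$, contradicting $(a,v)\in\mathsf{VIS}'$. Fact (ii) is symmetric.

Suppose that $(a,d)\in\mathsf{VIS}'$. By minimality, this pair is a $\mathsf{WR}$ or $\mathsf{WW}^c$ edge, or follows by transitivity, or follows by a guarantee. In the first case it is an edge of $G$, so $(a,d)\in\mathsf{VIS}$. In the second case, (i) and (ii) applied to the intermediate vertex again give $(a,d)\in\mathsf{VIS}$. Both are impossible. So some guarantee $g=(\rho,\pi)$ has
$$a\xrightarrow{\rho(\mathsf{VIS}')}b<'c\xrightarrow{\pi(\mathsf{VIS}')}d .$$
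In particular, $b<'d$ and $a<'c$.

In case (a), the order edges ensure that each vertex $v$ compares with each landmark in $<'$ as $\hat v$ does in $<$. Hence $\hat b<d$ and $a<\hat c$. It follows that $(a,\hat b)\in\rho(\mathsf{VIS})$: this is immediate if $b=a$, and follows from (i) otherwise. Likewise $(\hat c,d)\in\pi(\mathsf{VIS})$. Thus $m_g$ exists and $m_g\le\hat b$. Also $\hat c\le m_g$, since otherwise $g$ would give $(a,d)\in\mathsf{VIS}$. Therefore $c\le'm_g\le'b$, contradicting $b<'c$.

In case (b), we have $b=a$ and $\mathrm{tp}(a)\in\rho^0$. If $c=d$, then $g$ applied to $a<d$ gives $(a,d)\in\mathsf{VIS}$. So $c\ne d$, which means that $(c,d)\in\mathsf{VIS}'$ and $(\mathrm{tp}(c),\mathrm{tp}(d))\in\pi^1$. If $\hat c<a$, then by Definition 2(b) $G$ has an order edge from $\hat c$ to $a$. This gives $c<'a$, a contradiction. So $a<\hat c$, and (ii) gives $(\hat c,d)\in\mathsf{VIS}$. Now $g$ yields $(a,d)\in\mathsf{VIS}$, again a contradiction.

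Thus $H+e$ is feasible and not good. It has at most $n=k+2+K|M|$ vertices, and its expansion has at most $n+Ln^2$. ∎

**Proof of Theorem 12.** By Proposition 7, we must decide whether $\Delta$ is exact. Use Theorem 8 to test completeness, and reject if it fails. Otherwise, examine all skeletons up to the bound of Proposition 15, and accept iff every feasible one is good. ∎

## 6 Undecidability of Weak Correspondence

We now consider the inclusion $\mathsf{modelOf}(\Sigma)\subseteq\mathsf{modelOf}(\Delta)$ on its own.

**Theorem 17.** *It is undecidable whether an expression $E$ over $\mathsf{WR}$, $\mathsf{RW}$ and tests is acyclic in $\mathsf{graph}(X)$ for all executions $X$ of $\Sigma$. This holds in each of the following settings:*

1. *$\Sigma$ is PSI, and tests are Boolean combinations of conditions "writes $x$";*
2. *$\Sigma$ is a multi-colour red-blue model, given as part of the input, and tests are on types.*

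*In both settings it is also undecidable whether $\mathsf{modelOf}(\Sigma)\subseteq\mathsf{modelOf}(\{E^+,\ \mathsf{WR};\mathsf{RW}\})$.*

Setting (2) lies within the scope of Theorem 12. Setting (1) has the following consequence for proof systems such as that of [10].

**Corollary 18.** *No sound proof system with a recursively enumerable set of theorems derives all the valid acyclicity properties of PSI in setting (1).*

**Proof.** The invalid properties can be enumerated by searching through executions. An enumeration of the valid ones would therefore give a decision procedure. ∎

We prove Theorem 17 by reducing Post's correspondence problem (PCP) [20] first to constraints on subsequences, and then to closed walks in partial orders.

**Subsequence Systems.** A *system* has finitely many *tapes* $p$, each with a finite alphabet $\Gamma_p$, and finitely many *constraints* $(p,\sigma,q)$. Here $\sigma$ maps each letter of $\Gamma_p$ to a finite set of words over $\Gamma_q$, and is extended to words by concatenation. A family of words $x_p\in\Gamma_p^*$ *satisfies* the system if, for each constraint, some word of $\sigma(x_p)$ is a subsequence of $x_q$.

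A system is *bipartite* if its tapes are divided into *lower* and *upper* ones, every constraint joins a lower and an upper tape in one direction or the other, and no two constraints join the same pair of tapes.

**Lemma 19.** *From a PCP instance one can compute a bipartite system with the following properties. If the instance has no solution, only the family of empty words satisfies the system. Otherwise, some family of non-empty words satisfies it. Moreover, some constraint maps letters only to non-empty words.*

**Proof.** Let the instance consist of pairs $(u_i,v_i)_{i\in I}$ of non-empty words. Tape $0$ has alphabet $I$. Tape $1$ has the letters $(i,j)$ with $1\le j\le|u_i|$, and we say that $(i,j)$ *shows* the $j$-th symbol of $u_i$. Impose these constraints:

- from $0$ to $1$, map $i$ to $(i,1)\cdots(i,|u_i|)$;
- for each $j$, from $1$ to $0$, map $(i,j)$ to $i$ and erase every $(i,j')$ with $j'\ne j$.

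The first constraint makes the image of $x_0$ a subsequence of $x_1$. The others say that no letter occurs more often in $x_1$ than in that image. So $x_1$ equals the image.

Define tape $2$ in the same way from the $v_i$. Add constraints from $1$ to $2$ and from $2$ to $1$ that map a letter to any letter showing the same symbol. The words shown by $x_1$ and $x_2$ are then subsequences of each other, hence equal. So the satisfying families correspond to the empty sequence and the solutions of the instance.

Finally, declare these three tapes lower. Replace each constraint $(p,\sigma,q)$ by $(p,\sigma,r)$ and $(r,\mathrm{id},q)$, where $r$ is a fresh upper tape with alphabet $\Gamma_q$. The new constraints imply the old one and make $x_r$ a subsequence of $x_q$. Conversely, if the old constraint holds, they are satisfied by $x_r=x_q$. ∎

**Conflict Orders.** Fix this system and a new letter $\#$. We introduce the following *kinds* of vertices. There are two *barriers* $\vdash$ and $\dashv$. For each tape $p$ there are a *spacer* $\mathsf s_p$, an *entry* $\mathsf{in}_p$ and an *exit* $\mathsf{out}_p$. For each $a\in\Gamma_p\cup\{\#\}$ there are a *cell* $\mathsf c_{p,a}$ and a *helper* $\mathsf h_{p,a}$.

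The *conflict* relation on kinds is the least reflexive and symmetric relation such that:

- the spacer and the cells of a tape conflict with one another;
- $\mathsf h_{p,a}$ conflicts with $\mathsf c_{p,b}$ for $b\ne a$;
- $\mathsf{in}_p$ and $\mathsf{out}_p$ conflict with the cells of tape $p$;
- $\vdash$ conflicts with every kind except the exits, and $\dashv$ with every kind except the entries.

A *conflict order* is a finite strict partial order $\prec$ on elements with kinds, in which distinct elements of conflicting kinds are comparable. We regard it as a graph: $x\xrightarrow{\mathsf{WR}}y$ iff $x\prec y$, and $x\xrightarrow{\mathsf{RW}}y$ iff $x\ne y$ and $y\not\prec x$. For an edge from $x$ to $y$ with either label, the following rules hold.

- **(T1)** If $z\prec x$ and $z$ conflicts with $y$, then $z\prec y$.
- **(T2)** If $y\prec z$ and $z$ conflicts with $x$, then $x\prec z$.

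In both cases the alternative would give $y\prec x$, which neither label allows.

**The Expression.** Fix a constraint $(p,\sigma,q)$ and put $\sigma(\#)=\{\varepsilon\}$. For a non-empty word $w=b_1\cdots b_r$ over $\Gamma_q$, let $B_w$ describe a chain of $\mathsf{WR}$ edges through cells of tape $q$ with the letters $b_1,\#,b_2,\#,\dots,b_r,\#$. Define $\mathit{Write}_\varepsilon=\mathsf{Id}$ and
$$\mathit{Write}_w=\begin{cases}\mathsf{WR};B_w;\mathsf{RW};[\mathsf s_p]&\text{if $p$ is lower,}\\ \mathsf{RW};B_w;\mathsf{WR};[\mathsf s_p]&\text{if $p$ is upper,}\end{cases}$$
$$\mathit{Step}=\bigcup_{a\in\Gamma_p\cup\{\#\}}\ \bigcup_{w\in\sigma(a)}\mathit{Write}_w;\mathsf{RW};[\mathsf h_{p,a}];\mathsf{RW};[\mathsf s_p],$$
$$\mathit{Pass}=[\dashv];\mathsf{RW};[\mathsf{in}_p];\mathsf{RW};[\mathsf s_p];\mathit{Step}^*;\mathsf{RW};[\mathsf{out}_p];\mathsf{RW};[\vdash];\mathsf{WR};[\dashv].$$
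Informally, a pass descends tape $p$, and each letter that it crosses forces cells onto tape $q$.

Compose the passes of all constraints in a fixed order, and keep only the walks that visit a cell with a letter other than $\#$. This set of walks is regular. Let $E$ be an expression for it.

**Proposition 20.** *If some conflict order has a closed walk in $E^+$, then the system is satisfied by words that are not all empty.*

**Proof.** Call spacers, cells and helpers *ordinary*. They conflict with both barriers.

*The walk stays in one zone.* We claim that the set of barrier elements below the current ordinary element never shrinks along the walk. For an edge between ordinary elements, this is (T1). Between two passes the walk has the form
$$u\xrightarrow{\mathsf{RW}}o\xrightarrow{\mathsf{RW}}\lambda\xrightarrow{\mathsf{WR}}\mu\xrightarrow{\mathsf{RW}}\iota\xrightarrow{\mathsf{RW}}u',$$
where $u,u'$ are spacers, $o$ is an exit, $\iota$ is an entry, and $\lambda,\mu$ have kinds $\vdash,\dashv$. From $\lambda\prec\mu$, two uses of (T2) give $u\prec\mu$, and two uses of (T1) give $\lambda\prec u'$.

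Let $\beta\prec u$ be a barrier. If it has kind $\dashv$, then (T1) gives $\beta\prec o$ and then $\beta\prec\lambda\prec u'$. If it has kind $\vdash$, then $\beta\prec\mu$, and (T1) gives $\beta\prec\iota$ and then $\beta\prec u'$. This proves the claim.

As the walk is closed, all its ordinary elements lie above exactly the same barriers. Call the set of all ordinary elements with this property the *zone*. For every $\lambda$ and $\mu$ as above, $\lambda\prec u'$ and $u\prec\mu$ show that the whole zone lies above $\lambda$ and below $\mu$.

The cells of tape $p$ in the zone form a chain. Read off their letters, contract each maximal run of equal letters to one letter, and erase $\#$. Call the result $x_p$. By the definition of $E$, some $x_p$ is non-empty.

*Each pass enforces its constraint.* Consider a pass for $(p,\sigma,q)$. Let $r_0,\dots,r_m$ be the spacers at the boundaries of its steps. Step $j$ starts at $r_{j-1}$, reaches a spacer $t_j$ after its $\mathit{Write}$, and ends with $t_j\xrightarrow{\mathsf{RW}}h_j\xrightarrow{\mathsf{RW}}r_j$.

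We have $r_{j-1}\preceq t_j$. This is trivial for an empty write. Otherwise it follows from (T1) if $p$ is lower, and from (T2) if $p$ is upper. Moreover, every cell $y$ of tape $p$ with $r_j\prec y\prec t_j$ has the letter of $h_j$. Otherwise (T1) would give $r_j\prec y\prec h_j$, contradicting the edge from $h_j$ to $r_j$.

Let $y$ be a cell of tape $p$ in the zone. It lies below the $\dashv$ that starts the pass, so (T1) along the first two edges gives $y\prec r_0$. Symmetrically, (T2) gives $r_m\prec y$. Let $j(y)$ be the first index with $r_{j(y)}\prec y$. Then $y\prec r_{j(y)-1}\preceq t_{j(y)}$, so step $j(y)$ uses the letter of $y$.

Choose one cell from each maximal run, say $y_1\prec\dots\prec y_k$. Since $y_{i+1}$ has a different letter from $y_i$, it does not lie between $r_{j(y_i)}$ and $t_{j(y_i)}$. Hence, for $i<k$,
$$y_i\prec r_{j(y_i)-1}\preceq t_{j(y_i)}\prec y_{i+1}.$$

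Take two of these steps with non-empty writes. Say the first write runs from $r$ to $t$ and the second from $r'$ to $t'$, with $t\prec r'$. Let $z$ be the last cell visited by the first, and $z'$ the first cell visited by the second. Suppose that $z'\preceq z$.

- If $p$ is lower, then $t\prec r'\prec z'\preceq z$, contradicting $z\xrightarrow{\mathsf{RW}}t$.
- If $p$ is upper, then $z'\preceq z\prec t\prec r'$, contradicting $r'\xrightarrow{\mathsf{RW}}z'$.

So $z\prec z'$. The cells visited by steps $j(y_1),\dots,j(y_k)$ therefore form a chain in the zone of tape $q$. They spell a word of $\sigma(x_p)$ with $\#$ inserted after each letter. This spelling has no two equal adjacent letters, so it remains a subsequence when runs are contracted. Erasing $\#$ shows that the word is a subsequence of $x_q$. ∎

**Proposition 21.** *If the system is satisfied by non-empty words, then some conflict order has a closed walk in $E$.*

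**Proof.** For each tape $p$, take cells $y_1,\dots,y_m$ spelling $x_p$ with $\#$ inserted after each letter. Arrange them with spacers in a chain
$$s_0\prec s_0'\prec y_1\prec s_1\prec s_1'\prec\cdots\prec y_m\prec s_m\prec s_m'.$$
Add a helper $h_i$ with the letter of $y_i$, and put $y_{i-1}\prec h_i\prec y_{i+1}$ where these cells exist. Add one entry above $y_m$ and one exit below $y_1$. Take a single $\vdash$, below all other elements except the exits, and a single $\dashv$, above all other elements except the entries.

For each constraint $(p,\sigma,q)$, fix a word of $\sigma(x_p)$ and an embedding of it in $x_q$. This assigns to each cell $y_i$ of tape $p$ a possibly empty block of cells of tape $q$, in which we include the $\#$ following each letter. The blocks are disjoint and come in increasing order. For a non-empty block with first cell $z$ and last cell $z'$, add the *cross relation* $s_i\prec z$ if $p$ is lower, and $z'\prec s_i'$ if $p$ is upper.

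Take the transitive closure. Cross relations always lead from lower to upper tapes. Exits and $\vdash$ are minimal, and entries and $\dashv$ are maximal. So we obtain a partial order with no new comparisons inside a tape. Any path between two tapes uses exactly one cross relation, which belongs to the unique constraint joining them.

Conflicting elements are comparable. In particular, two helpers $h_i,h_j$ of the same kind with $i<j$ have $j\ge i+2$, so $h_i\prec y_{i+1}\prec h_j$.

The pass for $(p,\sigma,q)$ goes from $\dashv$ through the entry to $s_m$. For $i=m,\dots,1$, it goes from $s_i$ through the block of $y_i$ to $s_i'$ if the block is non-empty, and then through $h_i$ to $s_{i-1}$. Finally it goes through the exit and $\vdash$ back to $\dashv$.

The $\mathsf{WR}$ edges of this walk hold by construction. The $\mathsf{RW}$ edges at helpers, entries and exits join incomparable elements. It remains to check the $\mathsf{RW}$ edge of each write.

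- If $p$ is lower, cross relations starting at or above $s_i'$ lead only to later blocks. So $s_i'\not\prec z'$.
- If $p$ is upper, cross relations ending at or below $s_i$ come only from earlier blocks. So $z\not\prec s_i$.

Since some constraint erases no letter, the passes visit a cell with a letter other than $\#$. Together they form a closed walk in $E$. ∎

**Proof of Theorem 17.** Introduce a *name* for each unordered pair of conflicting kinds, including each kind paired with itself. In setting (1), a name is an object, and a transaction *holds* it by writing it. In setting (2), a name is a marker with a red-blue axiom, and a transaction holds it by carrying it. Interpret the test $[\kappa]$ as saying that the transaction holds exactly the names of the pairs containing $\kappa$. Two transactions with kinds then share a name iff their kinds conflict.

Suppose that $E$ has a cycle in $\mathsf{graph}(X)$ for some execution $X$. Restricted to the transactions with kinds, $\mathsf{VIS}$ is a conflict order. Since $\mathsf{WR}\subseteq\mathsf{VIS}$ and $\mathsf{RW}\cap\mathsf{VIS}^{-1}=\emptyset$, this order has a closed walk in $E^+$. By Proposition 20 and Lemma 19, the PCP instance has a solution.

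If the instance has no solution, then $E$ is therefore always acyclic. As $\mathsf{WR};\mathsf{RW}$ is irreflexive in every execution, the inclusion of models holds too.

Conversely, suppose that the instance has a solution. Take the conflict order of Proposition 21, and let $G$ consist of its elements and the edges of its closed walk. Build the history of Lemma 6, and let each transaction hold the names of its kind. In setting (1), this adds writes to objects that nobody reads.

Take $\prec$ as visibility and any linear extension as arbitration, and add $T_0$ and $T_\infty$ as in that lemma. Transactions sharing a name are comparable, so this is an execution of $\Sigma$. Its graph has an $E$-cycle. Moreover, by the argument of Lemma 6, every dependency graph on this history contains either the edges of $G$ or a cycle $\mathsf{WR};\mathsf{RW}$. So the inclusion of models fails. ∎

## 7 Conclusion

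For cycle conditions in Kleene algebra with tests, the three ways of comparing a g-specification with an x-specification behave differently. Completeness is decidable, and so is equivalence for orderable models. Weak correspondence is undecidable. Equivalence escapes this undecidability because a complete g-specification supplies the executions needed to shrink a counterexample.

Three questions remain open. Is it decidable whether an equivalent regular g-specification exists? Does Theorem 12 hold for non-orderable specifications? Does it extend to expressions using the operation ${\setminus}\,\mathsf{Id}$ of [10], which can require two transactions to be distinct? Our procedures are also far too expensive to run as stated.

**Related Work.** The closest work is that of Cerone, Gotsman and Yang [10], which supplies the framework, the two problems and the anti-visibility reading of $\mathsf{RW}$. Correspondences for individual models are due to Adya [1], Fekete et al. [14], and Cerone and Gotsman [9]. Bernardi and Gotsman [5] derived robustness criteria for several models.

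Kater [17] compares memory models given by Kleene algebra constraints, by reducing the comparison to inclusion of regular languages. Koutsouridis et al. [18] extend the approach to intersections. In Theorems 8 and 12, one of the two specifications instead quantifies over a total order. Since PSI has a regular g-specification, Theorem 17(1) also shows that comparing such constraints becomes undecidable on dependency graphs once tests can name the objects written.

Wickerson et al. [22] and Barros et al. [3] compare specifications with auxiliary relations, but only up to a size bound chosen by the user. Coget and Lozes [12] obtain decidability for a bounded number of processes and a restricted form of visibility. Conrado et al. [13] decide the robustness of a given program against prefix-closed models defined in Kleene algebra with tests, whereas Theorem 17 concerns the validity of a criterion for all executions.

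Using Ramsey theory to reduce a decision problem to finitely many canonical rules follows Bodirsky, Pinsker and Tsankov [6]. Barsukov, Pinsker and Rydval [4] applied this method to containment for guarded monotone SNP. The totality and transitivity of arbitration are not guarded conditions, and our forbidden cycles have unbounded length. Encoding vertices as words, so that parameter-word theorems apply, is an idea found in Hubička [16] and Balko et al. [2]. The reduction in §6 draws on the simulation of machines by FIFO channels [7] and on the subsequence variant of PCP studied by Chambart and Schnoebelen [11].
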